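\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Sharp gradient regularity of mixed local-nonlocal problems]{Sharp gradient regularity of mixed local-nonlocal $(p,q)$-equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equations modelled on $-\Delta_pu+(-\Delta_q)^su=f$, with arbitrary $p,q>1$ and $s\in(0,1)$, a general local part, and a kernel that is continuous under translations. Weak solutions are $C^1$ if $f\in L^{n,1}$, and $C^{1,\alpha}$ if $f\in L^d$, $d>n$. For continuous kernel coefficients the latter holds up to the boundary. For the model equation with $p\le q$ we reach the H\"older exponents of the $p$-Poisson equation. Finally, gradient regularity holds for all measurable kernels if and only if
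$q\le p+(1-s)q\max\{1,\frac{p-1}{n-1}\}$.
\end{abstract}

\keywords{Gradient regularity, mixed local-nonlocal operators, optimal exponent, measurable kernels}
\subjclass[2020]{35B65, 35J70, 35R09}
\maketitle

\section{Introduction}

The functional
\begin{equation}\label{model}
w\mapsto\int_\Omega\Big(\frac1p|\nabla w|^p-fw\Big)dx+\frac1{2q}\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{|w(x)-w(y)|^q}{|x-y|^{n+sq}}\,k(x,y)\,dx\,dy
\end{equation}
combines two energies of different order and different homogeneity. A basic question is whether its minimizers are as regular as those of the local energy alone. For $p=q=2$ we refer to \cite{BDVV}, and for $p=q$ to Garain and Kinnunen \cite{GK} and Garain and Lindgren \cite{GL}. De Filippis and Mingione \cite{DFM} proved interior $C^{1,\alpha}$ regularity when $p>sq$, for general local integrands, measurable $k$ and $f\in L^d$, $d>n$. In that regime the local term dominates at small scales, and Antonini and Cozzi \cite{AC} obtained the corresponding global result. For systems with $p=q=2$, Antonini and Baroni \cite{AB} recently found sharp exponents and proved gradient continuity for $f\in L^{n,1}$.

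Less is known when $p\le sq$. Ding, Fang and Zhang \cite{DFZ} proved H\"older continuity. Biswas and Topp \cite{BT} then showed that minimizers of \eqref{model} with $k\equiv1$ and $f\in L^\infty$ lie in $C^{1,\alpha}_{\rm loc}$ for some $\alpha>0$. Their viscosity proof also covers translation invariant kernels. General local terms and unbounded sources are left open in \cite[Remark 1.1]{BT}.

We settle both questions. We also find the sharp dependence of $\alpha$ on the integrability of $f$, prove regularity up to the boundary, and determine exactly when the kernel may be merely measurable.

\subsection{Precise setting and results}
Let $n\ge2$, $p,q\in(1,\infty)$, $s\in(0,1)$, $\Lambda\ge1$, $\theta\in(0,1]$, and let $\Omega\subset\Rn$ be bounded and open. The field $A:\overline\Omega\times\Rn\to\Rn$ is continuous, is $C^1$ in $\xi\neq0$, and satisfies
\begin{gather}
|A(x,\xi)|+|\xi||\partial_\xi A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad
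\partial_\xi A(x,\xi)z\cdot z\ge\Lambda^{-1}|\xi|^{p-2}|z|^2,\label{A1}\\
|A(x,\xi)-A(y,\xi)|\le\Lambda|x-y|^\theta|\xi|^{p-1}.\label{A2}
\end{gather}
The coefficient $k$ is measurable, with $\Lambda^{-1}\le k(x,y)=k(y,x)\le\Lambda$. These assumptions are always in force. Put $J_q(t)=|t|^{q-2}t$, $\delta v=v(x)-v(y)$, $d\mu=|x-y|^{-n-sq}dx\,dy$, and
\[
\langle\cL u,\varphi\rangle=\frac12\iint J_q(\delta u)\,\delta\varphi\;k\,d\mu,\qquad
T(u)=\Big(\int_{\Rn}\frac{|u(y)|^{q-1}}{(1+|y|)^{n+sq}}dy\Big)^{\frac1{q-1}}.
\]
A \emph{weak solution} of
\begin{equation}\label{eq}
-\dv A(x,\nabla u)+\cL u=f\quad\text{in }\Omega
\end{equation}
is a function $u\in W^{1,p}_{\rm loc}(\Omega)\cap W^{s,q}_{\rm loc}(\Omega)$ with $T(u)<\infty$ that satisfies \eqref{eq} in distributions. Minimizers of \eqref{model} are weak solutions with $A=|\xi|^{p-2}\xi$. We always have $f\in L^n(\Omega)$. By mollification, all compactly supported functions in $W^{1,p}\cap W^{s,q}$ are then test functions.

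Following Nowak \cite{No}, we consider the condition
\begin{equation}\label{K}
|k(x+h,y+h)-k(x,y)|\le\omega(|h|)\quad\text{whenever }x,y,x+h,y+h\in\Omega,
\end{equation}
where $\omega$ is nondecreasing and $\omega(0+)=0$. It holds if $k$ is continuous on $\R^{2n}$, and also if $k$ is a measurable function of $x-y$.

Let $\alpha_A$ be the supremum of those $\alpha\in(0,1)$ for which there is $C$ such that
\begin{equation}\label{H}
\osc_{\tau B}\nabla v\le C\tau^\alpha\fint_B|\nabla v-\xi|\,dx\qquad(0<\tau\le\tfrac14,\ \xi\in\Rn)
\end{equation}
for all $x_0\in\Omega$, all balls $B$, and all solutions $v\in W^{1,p}(B)$ of $\dv A(x_0,\nabla v)=0$. This is the gradient exponent of the frozen local equation. It is positive by Lemma \ref{L-H}. For $t>1$ we write $\hat t=\max\{1,t-1\}$.

\begin{thm}\label{T-main}
Assume \eqref{K} and let $u$ be a weak solution of \eqref{eq}.
\begin{itemize}
\item[(i)] If $f$ belongs to the Lorentz space $L^{n,1}(\Omega)$, then $u\in C^1(\Omega)$.
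\item[(ii)] If $f\in L^d(\Omega)$, $n<d\le\infty$, then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha=\alpha(n,p,q,s,\Lambda,\theta,d)>0$.
\item[(iii)] If in addition $\omega(t)\le\Lambda t^\theta$, then {\rm(ii)} holds for every $\alpha>0$ such that
\[
\alpha<\alpha_A,\qquad\alpha\le\min\Big\{\theta,\frac{1-n/d}{\hat p}\Big\},\qquad\alpha(p-q)<(1-s)q.
\]
\end{itemize}
In {\rm(ii)}, for $\Omega_0\Subset\Omega_1\Subset\Omega$, the norm $\|u\|_{C^{1,\alpha}(\Omega_0)}$ is bounded in terms of these sets, the structural constants, $\omega$, $d$, $\|f\|_{L^d}$, $\|u\|_{L^{\max\{p,q\}}(\Omega_1)}$ and $T(u)$. In {\rm(iii)} the bound also depends on $\alpha$ and on the constants in \eqref{H}.
\end{thm}

The last condition in (iii) is void when $p\le q$, and hence in the whole range of \cite{BT}. Let $\alpha_p$ be the supremum of those $\alpha<1$ for which $p$-harmonic functions satisfy $[\nabla v]_{C^{0,\alpha}(B_{1/2})}\le C\|v\|_{L^\infty(B_1)}$.

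\begin{cor}\label{C-model}
Let $p\le q$, $A=|\xi|^{p-2}\xi$, $k\equiv1$ and $f\in L^d(\Omega)$, $n<d\le\infty$. Then weak solutions are in $C^{1,\alpha}_{\rm loc}(\Omega)$ whenever $\alpha<\alpha_p$ and $\alpha\le(1-n/d)/\hat p$. The conclusion is false for every $\alpha\in((1-n/d)/\hat p,1]$.
\end{cor}

For $n=2$ and $p>2$ it is known that $\alpha_p>\frac1{p-1}$ \cite[Proposition 2]{ATU}. The minimizers considered in \cite{BT} are therefore $C^{1,1/(p-1)}_{\rm loc}$ in this case, and this is optimal. The recent preprints \cite{P1,P2} assert $\alpha_p>\frac1{p-1}$ for all $n$ and all $p>2$, which gives the same conclusion in every dimension. Our proofs do not use these works.

For the Dirichlet problem let $\mathbb X_0(\Omega)=\{w\in W^{1,p}(\Rn)\cap W^{s,q}(\Rn):w=0\text{ a.e. in }\Omega^c\}$.

\begin{thm}\label{T-bdry}
Let $\partial\Omega\in C^{1,\theta}$, $\|g\|_{C^{1,\theta}(\Rn)}<\infty$, $f\in L^d(\Omega)$ with $d>n$, and let $k$ be continuous on $\R^{2n}$. Then every weak solution $u\in g+\mathbb X_0(\Omega)$ of \eqref{eq} belongs to $C^{1,\alpha}(\overline\Omega)$ for some $\alpha=\alpha(n,p,q,s,\Lambda,\theta,d)>0$.
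\end{thm}

In view of \cite{DFM}, one would like to drop \eqref{K} altogether. This is possible only in the following range.

\begin{thm}\label{T-meas}
Consider the condition
\begin{equation}\label{range}
q\le p+(1-s)q\,\max\Big\{1,\frac{p-1}{n-1}\Big\}.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{range} holds, the regularity assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{T-main} hold without \eqref{K}.
\item[(ii)] If \eqref{range} fails, let $\beta_*=\frac{sq-p}{q-p}\in(0,s)$. There is a bounded symmetric measurable $k\ge1$ such that $u(x)=|x|^{\beta_*-1}x_1$ is a weak solution of $-\Delta_pu+\cL u=0$ in $\Rn$. Thus \eqref{model}, with $f=0$, has a local minimizer that is not Lipschitz continuous.
\end{itemize}
\end{thm}

For $p\le n$, condition \eqref{range} reads $sq\le p$. So for measurable kernels the restriction in \cite{DFM} is then optimal up to its endpoint, whereas for $p>n$ it is not. With $(1-s)q$ in place of the H\"older exponent of the weight, \eqref{range} is also the threshold for the Lavrentiev phenomenon in double phase problems. See Balci, Diening and Surnachev \cite{BDS}, and see \cite{P3} for the nonlocal case and an account of the work of H\"ast\"o and Ok.

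Let us comment on the proofs. If $u$ oscillates by $M$ on a ball of radius $r$, the relative weight of the nonlocal term is $b=M^{q-p}r^{p-sq}$. When $p\le sq$ this need not be small. The main step is therefore a $C^{0,\beta}$ estimate, with $\beta$ close to $s$, that is uniform in $b\in(0,\infty)$. We use the finite difference iteration of Brasco, Lindgren and Schikorra \cite{BLS}; see also \cite{GL}. To absorb the cut-off errors of both operators at once, we test a second time with $u$ times a power of its increment. This is a discrete form of a classical device from gradient estimates for bounded solutions \cite{LU}. Once $u\in C^{0,\beta}$, the term $\cL u$ acts like the divergence of a H\"older continuous field, and we can argue perturbatively, as in \cite{DFM,AC,BT}.

\begin{rem}
We do not know whether the condition $\alpha(p-q)<(1-s)q$ is necessary when $q<p$. The exponents in Theorem \ref{T-bdry} and Theorem \ref{T-meas}{\rm(i)} are not claimed to be optimal.
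\end{rem}

Section \ref{S-pre} contains the energy estimates and Section \ref{S-hol} the uniform H\"older estimate. Theorem \ref{T-main} and Corollary \ref{C-model} are proved in Section \ref{S-grad}, Theorem \ref{T-bdry} in Section \ref{S-bdry}, and Theorem \ref{T-meas} in Section \ref{S-meas}.

\section{Weak setting and preliminaries}\label{S-pre}

We write $\bar v=\frac12(v(x)+v(y))$, so that $\delta(vw)=\bar v\,\delta w+\bar w\,\delta v$. We also set
\[
[v]_E^q=\iint_{E\times E}|\delta v|^qd\mu,\qquad\|v\|_*=\max\{\|v\|_{L^\infty(B_1)},T(v)\},\qquad\varkappa=(1-s)q,
\]
and $V(\xi)=|\xi|^{(p-2)/2}\xi$. The average of $v$ over $B$ is $(v)_B$. Suprema and oscillations are essential ones.

We embed \eqref{eq} in the family
\begin{equation}\label{Eb}
-\dv A(x,\nabla u)+b\,\cL u=f,\qquad b>0.
\end{equation}
\emph{The constants $C,c,N$ never depend on $b$.} If $u$ solves \eqref{Eb}, then $\pm(u(x_0+r\,\cdot)-\ell)/M$ solves an equation of the same form. Its field is $\pm(r/M)^{p-1}A(x_0+rx,\pm M\xi/r)$, which again satisfies \eqref{A1}. Its coefficient is $k(x_0+rx,x_0+ry)$, and its parameter and source satisfy
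\begin{equation}\label{scale}
\tilde b=bM^{q-p}r^{p-sq},\qquad\|\tilde f\|_{L^n(B_\rho)}=(r/M)^{p-1}\|f\|_{L^n(B_{r\rho}(x_0))}.
\end{equation}

We use the standard inequalities
\begin{equation}\label{mono}
\begin{gathered}
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\simeq(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2\simeq|V(\xi)-V(\xi')|^2,\\
|A(x,\xi)-A(x,\xi')|\le C(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,\qquad
\frac{J_t(a)-J_t(a')}{a-a'}\simeq(|a|+|a'|)^{t-2},
\end{gathered}
\end{equation}
where $t>1$. Since $|\vartheta_1|^{q-2}$ is integrable on $\mathbb S^{n-1}$, we also have
\begin{equation}\label{ang}
\sup_{|z|\le\eps}|J_q(a+z)-J_q(a)|\le C(|a|+\eps)^{q-2}\eps,\qquad
\int_{\mathbb S^{n-1}}(|\xi\cdot\vartheta|+\eps)^{q-2}d\vartheta\le C(|\xi|+\eps)^{q-2}.
\end{equation}

Let $\cL_0$ denote $\cL$ with $k\equiv1$. Suppose that $T(v)<\infty$ and that $v$ is $C^2$ with nonvanishing gradient in an open set. There $\cL_0v$ is the continuous function ${\rm PV}\!\int J_q(\delta v)|x-y|^{-n-sq}dy$; cf.\ \cite{KKL}. Indeed, subtract the odd function $J_q(\nabla v(x)\cdot(x-y))$ and use \eqref{ang}. The ball $B_\rho(x)$ then contributes $O(\rho^\varkappa)$, with a constant controlled by the $C^2$ norm and a lower bound for $|\nabla v|$.

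The next two lemmas adapt well-known arguments \cite{DKP,Co,DFZ}. We include the proofs because uniformity in $b$ is essential. In both, $u$ solves \eqref{Eb} near $\overline B_1$ and $\|f\|_{L^n(B_1)}\le1$.

\begin{lem}\label{L-cacc}
Let $\frac12\le r<R\le1$, $\ell\in\R$ and $\phi=(u-\ell)_+$. There is a cut-off function $\zeta$, supported in $B_R$ and equal to $1$ on $B_r$, such that
\[
\int|\nabla(\zeta\phi)|^p+b[\zeta\phi]^q_{\Rn}+b\int_{B_r}\phi\int_{B_r}(\ell-u)_+^{q-1}
\le\frac C{(R-r)^N}\int_{B_R\cap\{u>\ell\}}\big(1+\phi^p+b\phi^q+bT(\phi)^{q-1}\phi\big).
\]
\end{lem}

\begin{proof}
Put $L=(R-r)^{-1}$. Let $\zeta$ be the $\max\{p,q\}$-th power of a standard cut-off supported in $B_{(r+R)/2}$. Then $|\nabla\zeta|\le CL\zeta^{1-1/p}$ and $|\delta\zeta|\le CL\bar\zeta^{\,1-1/q}|x-y|$. Test with $\zeta\phi$. By Young's inequality, the local term is at least $c\int|\nabla(\zeta\phi)|^p-CL^p\int_{B_R}\phi^p$.

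Let $x,y\in B_R$. If $u(x),u(y)>\ell$, then $\delta u=\delta\phi$, and Young's inequality gives
\[
J_q(\delta u)\delta(\zeta\phi)\ge c|\delta(\zeta\phi)|^q-CL^q\bar\phi^{\,q}|x-y|^q.
\]
If $u(x)>\ell\ge u(y)$, then
\[
J_q(\delta u)\delta(\zeta\phi)\ge\tfrac12|\delta(\zeta\phi)|^q+\tfrac12(\ell-u(y))^{q-1}(\zeta\phi)(x).
\]
If instead $x\in\operatorname{supp}\zeta$ and $y\notin B_R$, then $J_q(\delta u)\delta(\zeta\phi)\ge-\phi(y)^{q-1}\phi(x)$ and $|x-y|\ge c(1+|y|)/L$. Such pairs contribute at most $CL^{sq}\int_{B_R}\phi^q$ to $[\zeta\phi]^q_{\Rn}$. Finally $\int|f|\zeta\phi\le C\int|\nabla(\zeta\phi)|$ by Sobolev's inequality. This is absorbed at the cost of $C|B_R\cap\{u>\ell\}|$.
\end{proof}

\begin{lem}\label{L-sup}
For each $T_0$ there is $\eps_0>0$ with the following property. If $T(u_+)\le T_0$ and $\int_{B_1}(u_+^p+u_+^q)\le\eps_0$, then $u\le1$ in $B_{1/2}$.
\end{lem}

\begin{proof}
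Let $\ell_j=1-2^{-j}$, $r_j=\frac12+2^{-j-1}$, $\phi_j=(u-\ell_j)_+$ and $Y_j=(1+b)^{-1}\int_{B_{r_j}}(\phi_j^p+b\phi_j^q)$. On $E_j=B_{r_j}\cap\{u>\ell_{j+1}\}$ we have $\phi_j\ge2^{-j-1}$, so $|E_j|\le C^{j+1}Y_j$. A function $v$ vanishing outside $E$ satisfies
\[
\int|v|^p\le C|E|^{p/n}\int|\nabla v|^p,\qquad\int|v|^q\le C|E|^{sq/n}[v]_{\Rn}^q.
\]
The second inequality follows from $\int_{E^c}|x-y|^{-n-sq}dy\ge c|E|^{-sq/n}$. Applying both to $\zeta\phi_{j+1}$ and using Lemma \ref{L-cacc}, we get $Y_{j+1}\le C^{j+1}Y_j^{1+\min\{p,sq\}/n}$. Hence $Y_j\to0$ if $\eps_0$ is small.
\end{proof}

Let $m\ge\max\{p,q\}$ and $\phi=(u-\ell)_+$. By \eqref{scale}, Lemma \ref{L-sup} gives
\begin{equation}\label{sup}
\sup_{B_{r/2}(x_0)}\phi\le C\Big[\Big(\fint_{B_r(x_0)}\phi^m\Big)^{1/m}+T(\phi(x_0+r\,\cdot))+r\|f\|_{L^n(B_r(x_0))}^{1/(p-1)}\Big].
\end{equation}
In particular, weak solutions are locally bounded.

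\section{Local H\"older regularity}\label{S-hol}

For the rest of the paper fix $\beta=\beta(p,q,s)\in(0,s)$ such that
\begin{equation}\label{beta}
\beta(q-p)+p-sq>0,\qquad\sigma_0:=\beta(q-1)+1-sq>0.
\end{equation}
This is possible because both inequalities hold at $\beta=s$. Note that $\sigma_0<1$.

Let $0<\eps\le1$. A solution $u$ of \eqref{Eb} near $\overline B_1$ is called \emph{$\eps$-normalized} if
\[
\|u\|_*\le1,\qquad\|f\|_{L^n(B_1)}\le\eps,\qquad|A(x,\xi)-A(y,\xi)|\le\eps|\xi|^{p-1}\quad(x,y\in B_1),
\]
and at least one of the following holds:
\begin{itemize}
\item[(a)] $|k(x+h,y+h)-k(x,y)|\le\eps$ whenever the four points lie in $B_1$;
\item[(b)] $b\le\eps$.
\end{itemize}
Alternative (b) is needed only in Section \ref{S-meas}. We write $\eps_1=\eps^{1/(2q)}$.

\begin{lem}\label{L-en}
If $u$ is $\eps$-normalized, then $\int_{B_{7/8}}|\nabla u|^p+b[u]^q_{B_{7/8}}\le C(1+b)$. In case {\rm(b)} we also have $b[u]_{B_{3/4}}^q\le C\eps_1$.
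\end{lem}

\begin{proof}
The first bound is Lemma \ref{L-cacc} with $\ell=-1$. Assume (b). Let $\rho_t$ be an even mollifier supported in $B_t$, $t\le\frac1{16}$, and put $u_t=u*\rho_t$. Test with $\varphi=\zeta(u-u_t)$, where $\zeta$ is a cut-off supported in $B_{13/16}$ and equal to $1$ on $B_{3/4}$.

Set $G=A(0,\nabla u)$. Monotonicity gives $\delta G\cdot\delta(\nabla u)\ge0$, and therefore
\begin{align*}
\int\zeta G\cdot\nabla(u-u_t)&=\frac12\iint\rho_t(x-y)\,\delta(\zeta G)\cdot\delta(\nabla u)\,dx\,dy\\
&\ge-\frac12\iint\rho_t(x-y)|\delta\zeta||\bar G||\delta(\nabla u)|\,dx\,dy\ge-Ct.
\end{align*}
Since $\|u-u_t\|_{L^p(B_{13/16})}\le Ct$, the whole local term is at least $-C(t+\eps)$.

On $B_{7/8}\times B_{7/8}$ we have $J_q(\delta u)\delta\varphi\ge\bar\zeta|\delta u|^q-Ct^{-1}|\delta u|^{q-1}|x-y|$. The remaining pairs and the source contribute at most $C\eps$. Hence
\[
b[u]^q_{B_{3/4}}\le C\big(t+\eps+t^{-1}b[u]_{B_{7/8}}^{q-1}\big)\le C(t+t^{-1}\eps^{1/q}).
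\]
Take $t=\eps_1/16$.
\end{proof}

\subsection{Estimate of second differences}
Write $u_h=u(\cdot+h)$ and $\triangle_hu=u_h-u$. Set $(t_0,\sigma)=(p,p)$ if $b\le1$, and $(t_0,\sigma)=(q,sq)$ if $b>1$. In both cases
\begin{equation}\label{gain}
\sigma>s\,\hat t_0 .
\end{equation}

\begin{lem}\label{L-key}
Let $u$ be $\eps$-normalized, $m\ge1$, $\frac14\le r<R\le\frac12$ and $|h|\le(R-r)/2$. Then
\[
\int_{B_r}|\triangle_h^2u|^{m+\hat t_0}\le C|h|^\sigma\Big(\int_{B_R}|\triangle_hu|^m+\eps_1\Big),
\]
where $C$ depends also on $m$ and $R-r$.
\end{lem}

\begin{proof}
Put $w=\triangle_hu$, so that $|w|\le2$ in $B_R$. We treat the two operators together. Let $X_\rho$ be the disjoint union of $B_\rho$, with measure $dx$, and $B_\rho\times B_\rho$, with measure $b|x-y|^qd\mu$. Define $t,S,D,W$ on $X_R$ by
\begin{align*}
t&=p,& S&=|\nabla u|+|\nabla u_h|,& D&=|\nabla w|,& W&=|w|&&\text{on }B_R,\\
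t&=q,& S&=\frac{|\delta u|+|\delta u_h|}{|x-y|},& D&=\frac{|\delta w|}{|x-y|},& W&=|w(x)|+|w(y)|&&\text{on }B_R\times B_R.
\end{align*}
Then $D\le S$ and $W\le4$. Consider the finite quantities
\[
I(\rho)=\int_{X_\rho}S^{t-2}D^2W^{m-1},\qquad H(\rho)=\int_{X_\rho}S^tW^{m+1},\qquad Z=(1+b)\Big(\int_{B_R}|w|^m+\eps_1\Big).
\]
Since $s<1$, we have $\int_{X_R}W^m\le CZ$. Let $r\le\rho<\rho'\le R$ and $L=(\rho'-\rho)^{-1}$. Let $\zeta$ be a cut-off equal to $1$ on $B_\rho$ and supported in $B_{(\rho+\rho')/2}$, with $|\nabla\zeta|\le CL$.

The function $u_h$ solves the equation with translated data. Every test function $\varphi$ below satisfies $|\varphi|\le2\zeta|w|^m$. So the sources contribute at most $C\eps$, and the pairs $(x,y)\notin B_{\rho'}\times B_{\rho'}$ contribute at most $CbL^{n+sq}\int_{B_R}|w|^m$. Both are bounded by $CL^NZ$.

\emph{Step 1.} Test the equations of $u_h$ and $u$ with $\varphi=\zeta|w|^{m-1}w$ and subtract. Both $|\nabla\varphi|$ and $|\delta\varphi|/|x-y|$ are at most $CL(1+S)$. Hence, replacing the translated coefficients by the original ones in $X_{\rho'}$ costs at most
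\[
CL\eps\int_{B_R}(1+S)^p+CLb\iint_{B_R\times B_R}|k(x+h,y+h)-k(x,y)|(1+S)^q|x-y|^qd\mu.
\]
By Lemma \ref{L-en}, this is at most $CL(1+b)\eps_1$ under either (a) or (b). Now \eqref{mono} and the product rule give
\[
I(\rho)\le CL\int_{X_{\rho'}}S^{t-2}DW^m+CL^NZ.
\]
Observe that
\begin{equation}\label{geo}
S^{t-1}DW^m=\big(S^{t-2}D^2W^{m-1}\big)^{1/2}\big(S^tW^{m+1}\big)^{1/2}.
\end{equation}
For any $\Sigma>0$, distinguishing $S>\Sigma$ from $S\le\Sigma$, we have
\[
S^{t-2}DW^m\le\Sigma^{-1}S^{t-1}DW^m+\Sigma^{t-1}W^m.
\]
Taking for $\Sigma$ a large multiple of $L$, we obtain, for every $\kappa>0$,
\begin{equation}\label{I}
I(\rho)\le\kappa\big(I(\rho')+H(\rho')\big)+C_\kappa L^NZ.
\end{equation}

\emph{Step 2.} Let $\chi=\zeta|w|^{m+1}$. Test the equation of $u$ with $\chi u$ and the equation of $u_h$ with $\chi u_h$, and add. We have $|u|,|u_h|\le1$ in $B_R$. Also, $|\nabla\chi|$ and $|\delta\chi|/|x-y|$ are at most $C(DW^m+LW^{m+1})$. Coercivity, \eqref{geo} and Young's inequality yield
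\begin{equation}\label{II}
H(\rho)\le C\int_{X_{\rho'}}S^{t-1}(DW^m+LW^{m+1})+CL^NZ\le\tfrac14H(\rho')+C_1I(\rho')+CL^NZ,
\end{equation}
with $C_1\ge1$ independent of $L$.

Put $Q=H+4C_1I$ and $\kappa=1/(16C_1)$. By \eqref{I} and \eqref{II},
\[
Q(\rho)\le\tfrac12Q(\rho')+C(\rho'-\rho)^{-N}Z.
\]
The usual iteration lemma \cite[Lemma 6.1]{Giu} gives $Q(r')\le CZ$ for $r'=(r+R)/2$.

\emph{Step 3.} We have the pointwise bound
\[
D^tW^{m+\hat t-t}\le S^{t-2}D^2W^{m-1}+S^tW^{m+1}.
\]
For $t\ge2$ it follows from $D\le S$. For $t<2$ the left side is the geometric mean of the two terms on the right, with weights $t/2$ and $1-t/2$.

Let $v=|w|^{a-1}w$ with $a=(m+\hat t_0)/t_0\ge1$. It follows that $\int_{B_{r'}}|\nabla v|^p\le CZ$ if $b\le1$, and $[v]_{B_{r'}}^q\le CZ/b$ if $b>1$. In both cases
\[
\int_{B_r}|\triangle_hv|^{t_0}\le C|h|^\sigma Z/(1+b).
\]
In the fractional case this is seen by comparing $v(x)$ and $v(x+h)$ with $v(z)$ and averaging over $z\in B_{|h|/2}(x+h/2)$. Since $|\triangle_hv|\ge c|\triangle_hw|^a$, the lemma follows.
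\end{proof}

\subsection{Decay of the oscillation}

\begin{lem}\label{L-Lm}
For every $m\ge1$ there are $C,\varsigma>0$ such that every $\eps$-normalized solution satisfies
$\|\triangle_hu\|_{L^m(B_{1/4})}\le C(|h|^s+\eps^\varsigma)$ for $|h|\le\frac18$.
\end{lem}

\begin{proof}
Let $m_j=1+j\hat t_0$, $\gamma_j=\min\{s,j\sigma/m_j\}$ and $r_j=\frac14+2^{-j-2}$. We show by induction that
\[
\|\triangle_hu\|_{L^{m_j}(B_{r_j})}\le C_j(|h|^{\gamma_j}+\eps^{\varsigma_j})\qquad(|h|\le\tfrac18)
\]
for some $\varsigma_j>0$. This is trivial for $j=0$. Assume it for $j$. By \eqref{gain}, $(\gamma_jm_j+\sigma)/m_{j+1}\ge\gamma_{j+1}$. So Lemma \ref{L-key} gives the bound with index $j+1$ for $\triangle_h^2u$ in place of $\triangle_hu$, provided $|h|\le h_j:=2^{-j-4}$.

For $0<|h|\le h_j$ choose $l$ with $h_j<2^l|h|\le2h_j$, and write
\[
\triangle_hu=2^{-l}\triangle_{2^lh}u-\sum_{i=0}^{l-1}2^{-i-1}\triangle^2_{2^ih}u.
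\]
Since $\gamma_{j+1}<1$, summing gives the bound for $\triangle_hu$. For $|h|>h_j$ it is trivial. Finally $m_j\to\infty$, and $\gamma_j=s$ for large $j$ by \eqref{gain}.
\end{proof}

\begin{prop}\label{P-hol}
There are $\eps_*,C>0$, depending only on $n,p,q,s,\Lambda$, such that every $\eps_*$-normalized solution satisfies $\osc_{B_\rho}u\le C\rho^\beta$ for $0<\rho\le1$.
\end{prop}

\begin{proof}
Fix $m\ge\max\{p,q\}$ with $\gamma:=s-n/m>\beta$. For $\tau\in(0,\frac1{16})$ to be chosen, define $\eps_*$ by $\eps_*^\varsigma=\tau^s$. Lemma \ref{L-Lm} gives
\[
\fint_{B_\rho}|u-(u)_{B_\rho}|^m\le C\rho^{-n}\sup_{|h|\le2\rho}\int_{B_{1/4}}|\triangle_hu|^m\le C\rho^{\gamma m}\qquad(\tau\le\rho\le\tfrac1{16}).
\]
Let $\ell=(u)_{B_\tau}$. Summing over dyadic radii, we get $\fint_{B_\rho}|u-\ell|^m\le C\rho^{\gamma m}$ for $\tau\le\rho\le1$. Since $\gamma(q-1)<sq$, for $\rho\in\{\tau,2\tau\}$ we obtain
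\[
T(u(\rho\,\cdot)-\ell)^{q-1}\le C\tau^{sq}\Big(1+\sum_{j\ge0}(2^j\tau)^{\gamma(q-1)-sq}\Big)\le C\tau^{\gamma(q-1)}.
\]
Apply \eqref{sup} to $\pm u$ in $B_{2\tau}$. This gives $\|u(\tau\,\cdot)-\ell\|_*\le C\tau^\gamma$, with $C$ independent of $\tau$.

Fix $\tau$ so that $C\tau^\gamma\le\tau^\beta$. By \eqref{scale} and \eqref{beta}, the function $\tau^{-\beta}(u(\tau\,\cdot)-\ell)$ is again $\eps_*$-normalized. Iterating, we find $\osc_{B_{\tau^j}}u\le2\tau^{j\beta}$ for all $j$.
\end{proof}

Rescaling by \eqref{scale} and using alternative (a), we obtain the following.

\begin{cor}\label{C-hol}
Assume \eqref{K}. There is $r_0>0$, depending only on the structural constants and $\omega$, such that every weak solution of \eqref{eq} satisfies
\[
\osc_{B_\rho(x_0)}u\le C(\rho/r)^\beta\Big(\|u(x_0+r\,\cdot)-\ell\|_*+r\|f\|_{L^n(\Omega)}^{1/(p-1)}\Big)
\]
for $B_r(x_0)\Subset\Omega$, $\rho\le r\le r_0$ and $\ell\in\R$. In particular $u\in C^{0,\beta}_{\rm loc}(\Omega)$.
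\end{cor}

\section{Local $C^{1,\alpha}$ regularity}\label{S-grad}

In this section $u\in C^{0,\beta}_{\rm loc}(\Omega)$ is a weak solution of \eqref{eq}. Condition \eqref{K} is used only where we say so. Fix $\Omega_0\Subset\Omega_1\Subset\Omega$ and $R\le1$ with $8R\le\dist(\Omega_0,\partial\Omega_1)$. We consider balls $B=B_r(x_0)$ with $x_0\in\Omega_0$ and $r\le R/2$. Constants may depend on $R$, on $f$ and on the norms of $u$ already controlled, but not on $x_0$ or $r$.

\subsection{Estimate of the nonlocal term}
The next lemma does not use the equation.

\begin{lem}\label{L-nl}
For $\varphi\in C_c^\infty(B)$ we have $|\langle\cL u,\varphi\rangle|\le D_0\int|\nabla\varphi|$ with $D_0=Cr^{\sigma_0}$. Suppose moreover that \eqref{K} holds with $\omega(t)\le\Lambda t^\theta$, and that $u\in C^{1,a}_{\rm loc}(\Omega)$ with $0<a\le\theta$. Then, with $\lambda=(\fint_B|\nabla u|^p)^{1/p}$, we may take
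\begin{equation}\label{D0}
D_0=Cr+Cr\int_r^R(\lambda+t^a)^{q-2}t^{a+\varkappa-2}dt.
\end{equation}
\end{lem}

\begin{proof}
Let $U(x,h)=J_q(u(x)-u(x+h))k(x,x+h)$. By the symmetry of $k$,
\[
\langle\cL u,\varphi\rangle=\frac12\iint_{|h|<r}U(x,h)\big(\varphi(x)-\varphi(x+h)\big)\frac{dh\,dx}{|h|^{n+sq}}+\iint_{|h|\ge r}U(x,h)\varphi(x)\frac{dh\,dx}{|h|^{n+sq}}.
\]
Only $x\in2B$ matters. For $|h|<R$ we may subtract from $U$ any odd function $U_0(h)=O(|h|^{q-1})$ without changing either integral. Suppose that $|U(x,h)-U_0(h)|\le\Theta(h)$ for $x\in2B$. Since $\int|\varphi|\le Cr\int|\nabla\varphi|$, we can take
\[
D_0=Cr+C\int_{|h|<R}\Theta(h)\min\{|h|,r\}\frac{dh}{|h|^{n+sq}}.
\]
The choice $U_0=0$, $\Theta=C|h|^{\beta(q-1)}$ proves the first assertion.

For the second, let $\xi=\nabla u(x_0)$ and $U_0(h)=-J_q(\xi\cdot h)\,k(x_0-\frac h2,x_0+\frac h2)$, which is odd. Put $\rho=\max\{r,|h|\}$. We have $|u(x+h)-u(x)-\xi\cdot h|\le C\rho^a|h|$, and the two values of $k$ differ by at most $C\rho^a$. By \eqref{ang} we may take
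\[
\Theta(h)=C|h|^{q-1}\big(|\xi\cdot h|/|h|+\rho^a\big)^{q-2}\rho^a.
\]
Integrate in polar coordinates, using \eqref{ang} and $|\xi|+\rho^a\simeq\lambda+\rho^a$. The range $|h|<r$ contributes $C(\lambda+r^a)^{q-2}r^{a+\varkappa}$, which is comparable to the part $r<t<2r$ of \eqref{D0}.
\end{proof}

Let $p_0=\min\{p,2\}$. Fix $m\in(1,n)$ so close to $n$ that $W^{1,p_0}_0(B)\subset L^{m'}(B)$. From the equation, Lemma \ref{L-nl} and density, we get
\begin{equation}\label{almost}
\Big|\fint_BA(x,\nabla u)\cdot\nabla\varphi\Big|\le D\Big(\fint_B|\nabla\varphi|^{p_0}\Big)^{1/p_0}\qquad\text{for all }\varphi\in W^{1,p}_0(B),
\end{equation}
where $D=D_0+Cr(\fint_B|f|^m)^{1/m}$. Test functions in \eqref{almost} need not lie in $W^{s,q}$.

\subsection{Excess decay}

\begin{lem}\label{L-H}
Estimate \eqref{H} holds with some $\alpha,C>0$ depending only on $n,p,\Lambda$. If $A=|\xi|^{p-2}\xi$, then $\alpha_A\ge\alpha_p$.
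\end{lem}

\begin{proof}
Let $B=B_1$. The classical theory \cite{DB,To,Man} gives $\|\nabla v\|_{C^{0,\alpha}(B_{1/2})}\le C\|\nabla v\|_{L^p(B_1)}$ for some $\alpha(n,p,\Lambda)>0$. By the usual interpolation argument, $L^p$ may be replaced by $L^1$. For the $p$-Laplacian, any $\alpha<\alpha_p$ is allowed here. This proves \eqref{H} if $\fint_{B_1}|\nabla v-\xi|\ge\kappa|\xi|$, for any fixed $\kappa>0$.

In the opposite case, if $\kappa$ is small, the H\"older bound forces $|\nabla v-\xi|\le|\xi|/2$ in $B_{1/2}$. There each $\partial_iv-\xi_i$ solves a linear equation in divergence form with the uniformly elliptic matrix $|\xi|^{2-p}\partial_\xi A(x_0,\nabla v)$. De Giorgi's theorem gives \eqref{H} with some positive exponent. For the $p$-Laplacian the matrix is uniformly H\"older continuous, and Schauder estimates give \eqref{H} with exponent $1$.
\end{proof}

For $G\in L^p(B;\Rn)$ define $\xi_B$ by $V(\xi_B)=(V(G))_B$, and set
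\[
\lambda(G,B)=\Big(\fint_B|G|^p\Big)^{1/p},\qquad E(G,B)=\Big(\fint_B|V(G)-V(\xi_B)|^2\Big)^{1/2},\qquad e=\lambda^{1-p/2}E,
\]
with $e=0$ if $\lambda=0$. Then $\lambda^p=|\xi_B|^p+E^2$, so $e\le\lambda$. Moreover $e$ is homogeneous of degree one in $G$.

Suppose that $\lambda(G,B)=1$ and $\lambda(G',B)\le C$. Then
\begin{equation}\label{P1}
\Big(\fint_B|G'-\xi_B|^{p_0}\Big)^{1/p_0}\le Ce(G,B)+C\Big(\fint_B|V(G')-V(G)|^2\Big)^{1/2}.
\end{equation}
For $p\le2$ this follows from \eqref{mono} and H\"older's inequality. For $p>2$ it is trivial if $e>\frac12$. If $e\le\frac12$, then $|\xi_B|\ge c$, so $|G'-\xi_B|\le C|V(G')-V(\xi_B)|$.

For every $G$ we also have
\begin{equation}\label{P2}
c\fint_B|G-(G)_B|\le e(G,B)\le C\osc_BG,\qquad\lambda(G,B)\le C\big(|(G)_B|+e(G,B)\big).
\end{equation}
To see this, normalize $\lambda=1$. The first and third bounds follow from \eqref{P1} with $G'=G$ and from $|\xi_B|^p=1-e^2$. The second is trivial unless $\osc_BG\le\frac12$. In that case $\frac12\le|G|\le\frac32$, and $V$ is Lipschitz on this annulus.

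\begin{lem}\label{L-dec}
Let $0<\alpha_1<\alpha_A$. There are $\tau\in(0,\frac14)$ and $C$ such that \eqref{almost} implies
\[
e(\nabla u,\tau B)\le\tau^{\alpha_1}e+Cr^\theta\lambda+C\min\{\lambda,\lambda^{2-p}D\},
\]
where $e=e(\nabla u,B)$ and $\lambda=\lambda(\nabla u,B)$.
\end{lem}

\begin{proof}
Replace $u$, $A(x,\xi)$, $D$ by $u/\lambda$, $\lambda^{1-p}A(x,\lambda\xi)$, $\lambda^{1-p}D$. This preserves \eqref{A1}, \eqref{A2} and \eqref{H}, so we may assume $\lambda=1$. We choose $\tau$ first and then $\kappa\in(0,1)$.

If $e\le c\tau^{n/2}$, then $\lambda(\nabla u,\tau B)\simeq1$ and $E(\nabla u,\tau B)\le\tau^{-n/2}e$. Otherwise we use $e(\nabla u,\tau B)\le\tau^{-n/p}$. In both cases $e(\nabla u,\tau B)\le C_\tau e$. Since $e\le1$, this proves the lemma when $D+r^\theta\ge\kappa^2e$.

Assume now that $D+r^\theta<\kappa^2e$. Let $v\in u+W_0^{1,p}(B)$ solve $\dv A(x_0,\nabla v)=0$. Then $\lambda(\nabla v,B)\le C$. Put $Y^2=\fint_B|V(\nabla u)-V(\nabla v)|^2$. Testing with $u-v$ and using \eqref{P1}, we get
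\[
Y^2\le CD(e+Y)+Cr^\theta\fint_B|\nabla u|^{p-1}|\nabla u-\nabla v|\le C(D+r^\theta)(e+Y).
\]
In the last step we used H\"older's inequality and \eqref{P1} if $p\le2$. If $p>2$, we used that the integrand is at most $C|\nabla u|^{p/2}|V(\nabla u)-V(\nabla v)|$. Thus $Y\le C\kappa e$.

Fix $\alpha_2\in(\alpha_1,\alpha_A)$. By \eqref{P2}, \eqref{H} and \eqref{P1}, we have $e(\nabla v,\tau B)\le C\tau^{\alpha_2}e$. Choose $\tau$ so that this is at most $\frac12\tau^{\alpha_1}e$.

It remains to compare the two excesses on $\tau B$. Each is the value of $\Psi(E,\mathcal N)=E\mathcal N^{2/p-1}$ at the corresponding pair $(E,\lambda^{p/2})$. The two pairs are bounded by $C\tau^{-n/2}$ and differ by at most $C\tau^{-n/2}\kappa e$. If $e\le c\tau^{n/2}$, both have $\mathcal N\in[\frac12,2]$, where $\Psi$ is Lipschitz. If $e>c\tau^{n/2}$, we use that $\Psi$ is uniformly continuous on bounded subsets of $\{0\le E\le\mathcal N\}$. In either case the excesses differ by at most $\frac12\tau^{\alpha_1}e$, provided $\kappa=\kappa(\tau)$ is small.
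\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
By Corollary \ref{C-hol}, $u\in C^{0,\beta}_{\rm loc}(\Omega)$. Parts (i) and (ii) make no further use of \eqref{K}. Fix $\alpha_1<\alpha_A$ and take $\tau$ from Lemma \ref{L-dec}. Let $r_j=\tau^jR/2$. Denote by $e_j,\lambda_j,P_j$ the excess, the $L^p$ mean and the average of $\nabla u$ on $B_{r_j}(x_0)$. By \eqref{P2},
\begin{equation}\label{seq}
|P_{j+1}-P_j|\le Ce_j,\qquad|P_j|\le\lambda_j\le C(|P_j|+e_j),\qquad\lambda_{j+1}\le C\lambda_j.
\end{equation}

(i) We use an exit time argument in the manner of Kuusi and Mingione \cite{KM}. Let $f^*$ be the decreasing rearrangement of $f$, and put
\[
d_j=r_j^\theta+r_j^{\sigma_0}+r_j\Big(\frac1{|B_{r_j}|}\int_0^{|B_{r_j}|}(f^*)^m\,dt\Big)^{1/m}.
\]
This sequence does not depend on $x_0$. It is summable by Hardy's inequality, since $f\in L^{n,1}$ and $m<n$. Lemma \ref{L-dec} gives
\begin{equation}\label{rec}
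e_{j+1}\le\tau^{\alpha_1}e_j+Cd_j\lambda_j+C\min\{\lambda_j,\lambda_j^{2-p}d_j\}.
\end{equation}

Let $\eta>0$, and suppose that $\lambda_j\ge\eta$ for $i\le j<l$. Summing \eqref{rec} and using \eqref{seq}, we find
\[
\sum_{j=i}^le_j\le Ce_i+C(1+\eta^{1-p})\Big(\sum_{j\ge i}d_j\Big)\max_{i\le j\le l}\lambda_j,\qquad
\max_{i\le j\le l}\lambda_j\le C\lambda_i+C\sum_{j=i}^le_j.
\]
Hence there is $J(\eta)$ such that, if also $i\ge J(\eta)$, then
\begin{equation}\label{run}
\lambda_l\le C\lambda_i,\qquad|P_l-P_i|\le Ce_i+\eta\lambda_i,
\end{equation}
with $C$ independent of $\eta$.

Take $\eta=1$ and $l\ge J(1)$. Let $i\in[J(1),l]$ be the least index such that $\lambda_j\ge1$ for $i\le j<l$. Either $i=J(1)$ or $\lambda_{i-1}<1$. So \eqref{run} gives $\lambda_l\le C(1+\lambda_{J(1)})$. Thus the $\lambda_j$ are bounded, uniformly in $x_0$. For bounded $\lambda$ we have
\begin{equation}\label{min}
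\min\{\lambda,\lambda^{2-p}D\}\le CD^{1/\hat p}.
\end{equation}
Therefore \eqref{rec} shows that $e_j\to0$ uniformly.

Given $\eta$, enlarge $J(\eta)$ so that $e_j\le\eta$ for $j\ge J(\eta)$. Let $J(\eta)\le i<l$. If $\lambda_j\ge\eta$ for all $i\le j<l$, then $|P_l-P_i|\le C\eta$ by \eqref{run}. Otherwise let $j_1$ and $j_2$ be the first and last indices in $[i,l)$ with $\lambda_j<\eta$. Then \eqref{run} gives $|P_i|\le|P_{j_1}|+C\eta\le C\eta$ and $|P_l|\le C\lambda_{j_2+1}\le C\eta$. So the continuous functions $x_0\mapsto P_j$ converge uniformly, and $\nabla u$ is continuous.

(ii) Now $D\le C(r^{\sigma_0}+r^{1-n/d})$. Let $\alpha<\alpha_1$ satisfy $\alpha\le\theta$ and $\alpha\hat p\le\min\{\sigma_0,1-n/d\}$. Lemma \ref{L-dec} and \eqref{min} give $e_{j+1}\le\tau^{\alpha_1}e_j+Cr_j^\alpha$, whence $e_j\le Cr_j^\alpha$. By \eqref{P2} and Campanato's criterion, $\nabla u\in C^{0,\alpha}_{\rm loc}(\Omega)$.

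(iii) Take $\alpha_1\in(\alpha,\alpha_A)$ and put $\varkappa_0=\varkappa-\alpha(p-q)_+>0$. Suppose that $u\in C^{1,a}_{\rm loc}$, and let
\[
0<a<a'\le\alpha,\qquad(a'-a)\hat p\le\varkappa_0/2.
\]
We show that $u\in C^{1,a'}_{\rm loc}$. Starting from (ii), finitely many such steps reach $\alpha$. By the argument for (ii), it suffices to prove $\min\{\lambda,\lambda^{2-p}D_0\}\le Cr^{a'}$, with $D_0$ given by \eqref{D0}.

We may assume $\lambda\ge r^{a'}$. Since $\lambda$ is bounded, $\lambda^{2-p}\le Cr^{-a'(\hat p-1)}$. For $r\le t\le R$ we likewise have
\[
\lambda^{2-p}(\lambda+t^a)^{q-2}\le Ct^{-\alpha(p-q)_+}(1+t^a/\lambda)^{\hat p-1}\le Ct^{-\alpha(p-q)_+}(t^ar^{-a'})^{\hat p-1}.
\]
As $a'\hat p\le1$, we have $r/t\le(r/t)^{a'\hat p}$. Therefore
\[
\lambda^{2-p}D_0\le Cr^{-a'(\hat p-1)}\Big(r+r\int_r^Rt^{a\hat p+\varkappa_0-2}dt\Big)\le Cr^{a'}\Big(1+\int_0^1t^{\varkappa_0/2-1}dt\Big)\le Cr^{a'}.
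\]
The stated dependence of the bounds follows from \eqref{sup}, Lemma \ref{L-cacc} and Corollary \ref{C-hol}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-model}]
The regularity follows from Theorem \ref{T-main}(iii) with $\theta=1$ and Lemma \ref{L-H}.

For the sharpness, take $a\in(0,1)$ with $a\hat p>1-n/d$. Let $\xi=0$ if $p\ge2$, and let $\xi$ be a unit vector if $p<2$. Let $u$ be a bounded function equal to $\xi\cdot x+|x|^{1+a}$ in $B_2$. For small $x\ne0$ we have $|\Delta_pu(x)|\le C|x|^{a\hat p-1}$.

For $|h|=t\le1$ and $\rho=\max\{|x|,t\}$, we have $|u(x+h)-u(x)-\nabla u(x)\cdot h|\le Ct^2\rho^{a-1}$. Since $q\ge p$, we also have $(|\nabla u(x)|+t\rho^{a-1})^{q-2}\le C\rho^{a(\hat p-1)}$. By \eqref{ang}, the principal value $\cL_0u(x)$ and all its truncations are bounded by
\[
C+C\int_0^1\rho^{a\hat p-1}t^{\varkappa-1}dt\le C(1+|x|^{a\hat p-1}).
\]
So $u$ is a weak solution near $0$ with $f\in L^d$. It is not $C^{1,\alpha}$ for any $\alpha>a$.
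\end{proof}

\section{Boundary regularity}\label{S-bdry}

Here the hypotheses of Theorem \ref{T-bdry} are in force, and $f$ is extended by zero. Since $\Omega$ is Lipschitz, $C_c^\infty(\Omega)$ is dense in $\mathbb X_0(\Omega)$, so all elements of $\mathbb X_0(\Omega)$ are test functions. Consequently Lemma \ref{L-cacc} and \eqref{sup} remain valid in a ball $B$ meeting $\partial\Omega$, provided $u\le\ell$ in $B\setminus\Omega$. In particular $u\in L^\infty(\Rn)$.

Fix $\gamma\in(\beta,s)$ and put $\psi(x)=(|x|-1)_+^\gamma$.

\begin{lem}\label{L-bar}
There is $t_1\in(0,\frac14)$ such that
\[
-\dv A_0(K\nabla\psi)\ge1\quad\text{and}\quad\cL_0(K\psi)\ge1\qquad\text{in }\{1<|x|<1+2t_1\},
\]
for all $K\ge1$ and all fields $A_0(\xi)$ satisfying \eqref{A1}.
\end{lem}

\begin{proof}
Let $|x|=1+t$. By \eqref{A1}, the first expression is at least $K^{p-1}t^{\gamma(p-1)-p}(c-Ct)$.

As $t\to0$, the functions $t^{-\gamma}\psi(e_n+ty)$ converge to $(y_n)_+^\gamma$, locally uniformly and in $C^2$ near $e_n$. They are bounded by $|y|^\gamma$. Hence $t^{sq-\gamma(q-1)}\cL_0\psi(x)\to c_\gamma$, where $c_\gamma=\cL_0[(y_n)_+^\gamma](e_n)$. By \cite[Section 3]{IMS}, $\cL_0[(y_n)_+^s]=0$ in $\{y_n>0\}$, so $c_s=0$. Since $(z^\gamma-1)/\gamma<(z^s-1)/s$ for $0\le z\neq1$, we get $\gamma^{1-q}c_\gamma>s^{1-q}c_s=0$. So both expressions tend to $+\infty$ as $t\to0$.
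\end{proof}

\begin{lem}\label{L-gro}
There is $C$ such that $|u(x)-g(x_0)|\le C|x-x_0|^\beta$ for all $x_0\in\partial\Omega$ and a.e.\ $x\in\Rn$.
\end{lem}

\begin{proof}
We may assume that $x_0=0$, $g(0)=0$, and that $e_n$ is the inner normal. We claim that there are $\tau,r_1>0$, independent of $x_0$, with the following property. If $r\le r_1$, $M\ge r^\beta$, and $v=u(r\,\cdot)/M$ satisfies $|v|\le\max\{1,|x|\}^\beta$ in $\Rn$, then $|v|\le\tau^\beta$ in $B_\tau$.

The claim implies the lemma. Indeed, let $\Theta(r)=\max\{1,\sup_{\rho\ge r}\rho^{-\beta}\sup_{B_\rho}|u|\}$. Taking $M=r^\beta\Theta(r)$, we get $\sup_{B_{\tau r}}|u|\le(\tau r)^\beta\Theta(r)$ for $r\le r_1$. By induction, $\Theta(\tau^jr_1)\le\Theta(\tau r_1)$ for all $j\ge1$.

To prove the claim, let $\tau\in(0,\frac14)$, $z=-(1+\tau)e_n$ and $\Psi=\tau+K\psi(\cdot-z)$. Choose $K\ge1$, independent of $\tau$, so that $\Psi\ge\max\{1,|x|\}^\beta$ outside $B_{1+t_1}(z)$. Below, $o(1)$ refers to $r\to0$ with $\tau$ fixed, uniformly in $M$ and $x_0$.

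The function $v$ solves \eqref{Eb} in $\Omega_r=\Omega/r$, with rescaled data $\tilde A,\tilde k,\tilde f$, operator $\tilde\cL$ and some $b>0$. By \eqref{scale}, $\|\tilde f\|_{L^n}=o(1)$. For small $r$, the set $\Omega_r$ does not meet $B_{1+\tau/2}(z)$, and $|v|\le Cr^{1-\beta}\le\tau$ in $B_4\setminus\Omega_r$. Thus $\phi=(v-\Psi)_+$ vanishes outside $\Omega_r\cap F$, where
\[
F=\{1+\tau/2\le|x-z|\le1+t_1\}\subset B_3.
\]
In the definition of $\phi$ we may therefore replace $\psi$ by the Lipschitz function $\max\{\psi,(\tau/2)^\gamma\}$. Lemma \ref{L-cacc}, applied to $(v-\tau)_+$ in $B_4$, then shows that $\phi\in\mathbb X_0(\Omega_r)$ and
\[
\int|\nabla\phi|^p+b[\phi]_{\Rn}^q\le C_\tau(1+b).
\]

Since $k$ is continuous and $\gamma<s$, we have $\iint_{F\times\Rn}|\tilde k-k(0,0)|^{q'}|\delta\Psi|^qd\mu=o(1)$. We use monotonicity, then freeze both coefficients at $0$ and apply Lemma \ref{L-bar}. This gives
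\[
\int\tilde f\phi\ge\int\tilde A(x,\nabla\Psi)\cdot\nabla\phi+b\langle\tilde\cL\Psi,\phi\rangle\ge\frac{1+b}\Lambda\int\phi-o(1)\big(\|\nabla\phi\|_{L^p}+b[\phi]_{\Rn}\big).
\]
Dividing by $1+b$, we find $\int\phi=o(1)$.

Now $\phi$ is bounded, is supported in $B_3$, and satisfies $(v-\tau)_+\le\phi+K(|x|+\tau)^\gamma$. So \eqref{sup} in $B_{2\tau}$ gives
\[
\sup_{B_\tau}v\le\tau+CK\tau^\gamma+o(1).
\]
The same holds for $-v$. Choosing first $\tau$ and then $r_1$ small proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-bdry}]
Let $x\in\Omega$ with $r=\frac12\dist(x,\partial\Omega)\le r_0$, and let $x_0$ be a nearest boundary point. Lemma \ref{L-gro} gives $\|u(x+r\,\cdot)-g(x_0)\|_*\le Cr^\beta$. Hence $\osc_{B_\rho(x)}u\le C\rho^\beta$, by Corollary \ref{C-hol} if $\rho\le r$, and by Lemma \ref{L-gro} if $\rho>r$. Together with the interior estimate and the regularity of $g$, this shows that $u\in C^{0,\beta}(\Rn)$.

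The first assertion of Lemma \ref{L-nl} now applies to every small ball $B_r\subset\Rn$. Thus the distribution $\mathcal D=f-\cL u$ satisfies
\[
|\langle\mathcal D,\varphi\rangle|\le Cr^{\sigma_1}\int|\nabla\varphi|\quad\text{for }\varphi\in C_c^\infty(B_r),\qquad\sigma_1=\min\{\sigma_0,1-n/d\}<1.
\]
Solve $-\Delta z=\mathcal D$ with $z\in W^{1,2}_0(B')$, where $B'\Supset\Omega$ is a ball. Campanato's comparison with harmonic functions gives $\nabla z\in C^{0,\sigma_1}(\overline\Omega)$. So $u$ is a bounded weak solution of
\[
\dv\mathbf A(x,\nabla u)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,\qquad\mathbf A(x,\xi)=A(x,\xi)-\nabla z(x).
\]

We apply Lieberman's theorem \cite[Theorem 1]{Li}. It states that bounded weak solutions of such a problem, with $C^{1,a}$ boundary and boundary datum, belong to $C^{1,\alpha}(\overline\Omega)$. Its hypotheses are that $\partial_\xi\mathbf A$ satisfies the bounds in \eqref{A1} and that $|\mathbf A(x,\xi)-\mathbf A(y,\xi)|\le\Lambda'|x-y|^a(1+|\xi|)^{p-1}$. The exponent $\alpha$ depends only on $n,p,a,\Lambda,\Lambda'$. These hypotheses hold with $a=\min\{\theta,\sigma_1\}$. After dividing $u$ by a large constant, we may assume $\|\nabla z\|_{C^{0,\sigma_1}}\le1$. Then $\Lambda'$ depends only on $\Lambda$, and the theorem follows.
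\end{proof}

\section{Measurable kernels}\label{S-meas}

If $sq\ge p$, then $q>p$ and $\beta_*=\frac{sq-p}{q-p}\in[0,s)$. Since $1-\beta_*=\varkappa/(q-p)$, condition \eqref{range} is then equivalent to
\begin{equation}\label{range2}
\beta_*\le\max\Big\{0,\frac{p-n}{p-1}\Big\}.
\end{equation}
By \eqref{scale}, the functions $r^{-\beta_*}(u(x_0+r\,\cdot)-\ell)$ solve \eqref{Eb} with $b=1$. Their sources tend to $0$ in $L^n$ as $r\to0$.

\subsection{Regularity in the range \eqref{range}}
The endpoint cases need a form of the strong minimum principle.

\begin{lem}\label{L-min}
Let $v_j$ solve \eqref{Eb} near $\overline B_1$ with $b=1$ and data $A_j,k_j,f_j$. Suppose that $\|f_j\|_{L^n(B_1)}\to0$, $\|(v_j)_-\|_*\to0$, and $|B_{1/2}\cap\{v_j\ge\eta\}|\ge\eta$ for some $\eta>0$. Then $\liminf_j\inf_{B_{1/4}}v_j>0$.
\end{lem}

\begin{proof}
Fix $t<\eta/2$. The function $z_j=1-v_j/t$ solves \eqref{Eb} with $b=t^{q-p}$ and a source tending to $0$. For large $j$ we have $z_j\le2$ in $B_1$ and $T((z_j)_+)\le C$. Moreover $-z_j\ge\eta/(2t)$ on a subset of $B_{1/2}$ of measure $\eta$. The third term in Lemma \ref{L-cacc}, with $\ell=0$, gives
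\[
\int_{B_{1/2}}(z_j)_+\le C_\eta t^{q-1}\frac{1+b}b=C_\eta(t^{p-1}+t^{q-1}).
\]
If $t$ is small, Lemma \ref{L-sup} applies to $2z_j(\cdot/2)$. Hence $v_j\ge t/2$ in $B_{1/4}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-meas}{\rm(i)}]
By Section \ref{S-grad}, it suffices to show that $u$ is $C^{0,\beta}$ near a given point of $\Omega$, say $0$. Suppose that, along a sequence $r\to0$, there are $\ell$ and $M=M(r)$ with
\begin{equation}\label{crit}
\|u(r\,\cdot)-\ell\|_*\le M,\qquad r/M\to0,\qquad M^{q-p}r^{p-sq}\to0.
\end{equation}
Then, for one small $r$ and all $x_1\in B_{r/2}$, the functions $(u(x_1+\frac r2\,\cdot)-\ell)/(CM)$ are $\eps_*$-normalized with alternative (b). Proposition \ref{P-hol} then gives the assertion.

If $sq<p$, then \eqref{crit} holds with constant $M$. If $sq\ge p$, it is enough to show that
\begin{equation}\label{crit2}
\liminf_{r\to0}r^{-\beta_*}\|u(r\,\cdot)-\ell\|_*=0\quad\text{for some }\ell,
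\end{equation}
because we can then take $M=\|u(r\,\cdot)-\ell\|_*+r^s$.

\emph{Case 1: $sq=p$.} Let $\ell\le\ell'$ be the essential lower and upper limits of $u$ at $0$. The negative parts of $u(r\,\cdot)-\ell$ and $\ell'-u(r\,\cdot)$ tend to $0$ in $\|\cdot\|_*$. Indeed, for fixed $\rho$, the values of $u$ outside $B_\rho$ contribute only $O(r^{sq})$ to $T^{q-1}$.

Suppose $\ell<\ell'$. Along a sequence $r\to0$, one of the two functions is at least $(\ell'-\ell)/2$ on half of $B_{1/2}$. Its infimum over $B_{1/4}$ is nonpositive, which contradicts Lemma \ref{L-min}. So $\ell=\ell'$, and \eqref{crit2} holds.

\emph{Case 2: $sq>p$.} By \eqref{range2}, we have $p>n$ and $0<\beta_*\le\beta_1:=\frac{p-n}{p-1}$. Thus $u$ is continuous, and we may assume $u(0)=0$. Fix a cut-off $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on a ball $B_R$. As in problems with measure data \cite{BG}, we test with $\zeta\chi$, where
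\[
\chi=\max\{-1,\min\{1,(u-\ell)/t\}\},\qquad\ell\in\R,\ t>0.
\]
Since $|\chi|\le1$ and $J_q(\delta u)\delta\chi\ge0$, we obtain
\begin{multline}\label{trunc}
\frac1t\int_{B_R\cap\{|u-\ell|<t\}}|\nabla u|^p+\iint_{B_R\times B_R}|\delta u|^{q-1}|\delta\chi|\,d\mu\\
\le C\Big(\int|\nabla u|^{p-1}|\nabla\zeta|+\iint|\delta u|^{q-1}|\delta\zeta|\,d\mu+\int|f|\zeta\Big).
\end{multline}
The right side is finite and independent of $\ell$ and $t$. For $B_r(x)\subset B_R$, take $\ell=u(x)$ and $t=2\osc_{B_r(x)}u$. Morrey's inequality gives
\[
t^p\le Cr^{p-n}\int_{B_r(x)}|\nabla u|^p\le Cr^{p-n}t.
\]
Hence $u\in C^{0,\beta_1}(B_{R/2})$.

Let $u_r=r^{-\beta_*}u(r\,\cdot)$. Along a sequence $r\to0$, these functions converge locally uniformly to some $v$. We have $|u_r(y)|\le C|y|^{\beta_*}$ in $B_{R/(2r)}$, and the complement of this ball contributes $O(r^{sq-\beta_*(q-1)})$ to $T(u_r)^{q-1}$. So the convergence also holds in $\|\cdot\|_*$, and it remains to show that $v=0$. This is clear if $\beta_*<\beta_1$.

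Let $\beta_*=\beta_1$. Take $\ell=0$ and $t\to0$ in \eqref{trunc}. By Fatou's lemma,
\[
\iint_{(B_R\times B_R)\cap\{u(x)>0>u(y)\}}|\delta u|^{q-1}d\mu<\infty.
\]
The same integral over $B_\rho\times B_\rho$ therefore tends to $0$ with $\rho$. It is invariant under our rescaling, because $n-sq+\beta_*(q-1)=n-p+\beta_*(p-1)=0$. By Fatou's lemma again,
\[
\iint_{\{v(x)>0>v(y)\}}|\delta v|^{q-1}d\mu=0.
\]
So $v$ does not change sign; say $v\ge0$. If $v\not\equiv0$, Lemma \ref{L-min} applies to $u_{Kr}$ for a large fixed $K$. This contradicts $u_{Kr}(0)=0$, and \eqref{crit2} follows.
\end{proof}

\subsection{A counterexample}
We use the function from Meyers' example for linear local equations \cite{Me}. Its error in the model equation is cancelled by extra interactions between each point and two cones farther from the origin.

\begin{proof}[Proof of Theorem \ref{T-meas}{\rm(ii)}]
Since \eqref{range} fails, we have $sq>p$, and \eqref{range2} fails as well. Thus $\beta_*>0$ and
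\[
a:=n-p+\beta_*(p-1)=n-sq+\beta_*(q-1)>0.
\]
The function $u=|x|^{\beta_*-1}x_1$ is smooth away from $0$, with $|\nabla u|\simeq|x|^{\beta_*-1}$. Since $\beta_*<s$, we have $T(u)<\infty$, and by homogeneity
\[
|\nabla u(x)|^p+\int_{\Rn}\frac{|\delta u|^q}{|x-y|^{n+sq}}dy\le C|x|^{a+\beta_*-n}.
\]
So $u$ has locally finite energy. The function $G=-\Delta_pu+\cL_0u$ is continuous in $\Rn\setminus\{0\}$, odd, and homogeneous of degree $a-n$.

Let $\Gamma=\{y:y_1>|y|/2\}$, and let $m_\Gamma$ be the measure of $\Gamma\cap\mathbb S^{n-1}$. Set
\[
K=4^{1/\beta_*},\qquad\kappa=\frac1{\log2}\int_{1/(2K)}^{1/K}\rho^{a-1}d\rho.
\]
Because $a>0$, we have $\kappa<1$. Define
\[
\psi(x)=G_+(x)+t|x|^{a-n}\mathbf 1_\Gamma(x),\qquad t=\frac{\kappa}{(1-\kappa)m_\Gamma}\int_{\mathbb S^{n-1}}G_+\ge0.
\]
Then $\psi\ge0$, and $\frac\kappa{m_\Gamma}\int_{\mathbb S^{n-1}}\psi=t$. Finally put
\begin{gather*}
\Phi(x,y)=\frac{\mathbf 1_{\{K|x|<|y|<2K|x|\}}}{m_\Gamma\,|y|^n\log2}\Big(\psi(-x)\mathbf 1_{-\Gamma}(y)-\psi(x)\mathbf 1_\Gamma(y)\Big),\\
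k(x,y)=1+\frac{\Phi(x,y)-\Phi(y,x)}{J_q(\delta u)}\,|x-y|^{n+sq},
\end{gather*}
where the quotient is $0$ if its numerator vanishes.

The coefficient $k$ is symmetric. If $y\in\pm\Gamma$ and $|y|>K|x|$, then $\pm u(y)\ge2|x|^{\beta_*}$, while $|u(x)|\le|x|^{\beta_*}$. So wherever $\Phi(x,y)\ne0$, it has the sign of $\delta u$, and $|\delta u|\ge|x|^{\beta_*}$. At such points we also have $|\Phi(x,y)|\le C|x|^{a-2n}$ and $|x-y|\le C|x|$. By the definition of $a$, it follows that $1\le k\le C$.

For $x\neq0$, polar coordinates give
\begin{align*}
\int\Phi(x,y)\,dy&=\psi(-x)-\psi(x)=-G(x)+t|x|^{a-n}(\mathbf 1_{-\Gamma}-\mathbf 1_\Gamma)(x),\\
\int\Phi(y,x)\,dy&=t|x|^{a-n}(\mathbf 1_{-\Gamma}-\mathbf 1_\Gamma)(x).
\end{align*}
Hence $\cL u=\cL_0u-G=\Delta_pu$ in the sense of distributions in $\Rn\setminus\{0\}$.

It remains to remove the origin. Let $\varphi,\chi\in C_c^\infty(\Rn)$ with $\chi=1$ near $0$. The weak formulation holds for $\varphi(1-\chi(\cdot/\rho))$. By scaling, both of its terms are $O(\rho^a)$ for the test function $\varphi\chi(\cdot/\rho)$. Letting $\rho\to0$, we see that $u$ is a weak solution in $\Rn$. By convexity, it minimizes \eqref{model} with $f=0$ under compactly supported perturbations.
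\end{proof}

\end{document}
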